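# Capacity of the Gaussian Interference Channel with Channel-Output Feedback to Within a Vanishing Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity region of the two-user Gaussian interference channel with noisy channel-output feedback (G-IC-NOF) has been known only to within a constant number of bits, even when the feedback is perfect. This paper gives an achievable region and a converse region whose gap is at most $\frac12\log(1+\varepsilon)+2\log(1+\sigma)$ bits per user, for all direct-link gains. Here $\varepsilon^2\le 1$ is the sum of the inverse interference-to-noise ratios, and $\sigma^2\le1$ is the feedback noise power relative to the receiver noise power. With clean feedback, the whole capacity region is therefore determined in the interference-limited regime, up to an error that decays polynomially. The code combines Schalkwijk–Kailath refinement with block-Markov cooperation. For weak interference and noisier feedback, the sum capacity is found exactly on an open set of the six channel parameters. In the symmetric case, this locates the noise level at which feedback starts to help to within a constant factor.

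## I. Notation

The index $i$ ranges over $\{1,2\}$, and $j=3-i$. Logarithms are to base 2, except in Appendix D. The notation $x^+=\max(x,0)$, $X^n=(X_1,\dots,X_n)$ and $\mathsf h(v)=\frac12\log(2\pi e v)$ is used. Gaussian variables have zero mean.

## II. System Model

The channel is that of [1]. At channel use $t$, receiver $i$ observes $Y_{i,t}$ and transmitter $i$ then observes $F_{i,t}$, where
$$Y_{i,t}=h_{ii}X_{i,t}+h_{ij}X_{j,t}+Z_{i,t},\qquad F_{i,t}=Y_{i,t}+N_{i,t}.$$
The four gains are positive. The noises are Gaussian, mutually independent and independent over time, with $\operatorname{Var}Z_{i,t}=1$ and $\operatorname{Var}N_{i,t}=\sigma_i^2$. Perfect feedback is the case $\sigma_1=\sigma_2=0$.

The messages $W_i\in\{1,\dots,2^{nR_i}\}$ are independent and uniform. The input $X_{i,t}$ is a function of $(W_i,F_i^{t-1})$, subject to $\sum_{t}\mathbb E X_{i,t}^2\le n$. Receiver $i$ estimates $W_i$ from $Y_i^n$.

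**Definition 1.** A rate pair is *achievable* if both error probabilities can be made to vanish as $n\to\infty$. The capacity region $\mathcal C$ is the closure of the set of achievable pairs, and $C_\Sigma=\max_{\mathcal C}(R_1+R_2)$.

Let $\mathrm{SNR}_i=h_{ii}^2$, $\mathrm{INR}_{ij}=h_{ij}^2$, and
$$b_i(\rho)=1+\mathrm{SNR}_i+\mathrm{INR}_{ij}+2\rho\sqrt{\mathrm{SNR}_i\,\mathrm{INR}_{ij}}.$$
The feedback signal-to-noise ratio of [1] is $\overleftarrow{\mathrm{SNR}}_i=b_i(1)/\sigma_i^2$.

From now on, $X_i$ stands for $h_{ji}X_i$. The channel becomes
$$Y_{i,t}=\gamma_iX_{i,t}+X_{j,t}+Z_{i,t},\qquad \sum_t\mathbb EX_{i,t}^2\le nP_i, \tag{1}$$
with $P_i=\mathrm{INR}_{ji}$ and $\gamma_i^2=\mathrm{SNR}_i/\mathrm{INR}_{ji}$. Finally, let $g_i=1+\gamma_i^2$.

All results also hold for any longer fixed feedback delay, because the codes below use feedback only between blocks.

## III. Main Results

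Theorem 1 gives an achievable region $\underline{\mathcal C}$, and Theorem 2 gives a converse region $\overline{\mathcal C}$. Theorem 3, the main result, shows that their gap vanishes. Theorem 4 treats noisier feedback. Gaps are measured as in [1].

**Definition 2.** Regions $\underline{\mathcal C}\subseteq\mathcal C\subseteq\overline{\mathcal C}$ approximate $\mathcal C$ *to within $\delta$ bits* if $((R_1-\delta)^+,(R_2-\delta)^+)\in\underline{\mathcal C}$ for every $(R_1,R_2)\in\overline{\mathcal C}$.

### A. An Achievable Region

For parameters
$$0\le p_i\le P_i,\qquad 0\le w_i\le \frac{p_i}{1+\sigma_j^2}, \tag{2}$$
let $\hat\rho=\sqrt{(1-p_1/P_1)(1-p_2/P_2)}$ and
$$\varphi_i=\frac12\log\Big(1+w_i+\gamma_i^2w_i\frac{p_i}{1+p_i}\Big)-\frac32\log(1+\sigma_i),$$
$$\psi_i=\frac12\log\frac{b_i(\hat\rho)}{1+w_j}-\frac12\log(1+\sigma_i).$$

**Theorem 1.** *Let $\underline{\mathcal C}$ be the union, over the parameters (2), of the rectangles*
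$$0\le R_i\le\big(\min(\varphi_i,\psi_i)\big)^+,\qquad i=1,2.$$
*Then $\underline{\mathcal C}\subseteq\mathcal C$.*

*Proof:* See Appendix A. ∎

### B. Comments on the Achievability

Earlier codes are mainly of two kinds. The constant-gap regions of [1]–[3] use rate splitting and block-Markov superposition, in the line of [4], [5]. The codes of [6], [7] are linear recursions of Schalkwijk–Kailath type [8].

The present code combines the two. In each block, transmitter $i$ subtracts a multiple of its feedback from its previous signal and amplifies the difference. The multiple is essentially the weight that an estimator with access to *both* outputs would give to $Y_i$. The other pair can then track the result almost as well without $Y_i$ as with it.

With these gains the two coupled recursions can be unstable. Each transmitter therefore adds an overflow codeword that brings its signal back to power $p_i$. The other transmitter decodes this codeword, and both overflow indices are sent coherently in the next block. The receivers decode backward and exploit the correlation among the overflow codewords and their own outputs.

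The overflow step is a random-coding counterpart of modulo-lattice modulation [9], which was applied to Schalkwijk–Kailath coding in [10]. It is also related to hybrid coding [11] and to Han's use of auxiliary variables that are correlated across blocks [12]. The error analysis uses the likelihood encoder [13].

### C. A Converse Region

**Theorem 2.** *Let $\overline{\mathcal C}$ be the set of non-negative pairs for which some $\rho\in[0,1]$ and $v_i\in[0,(1-\rho^2)P_i]$ satisfy*
$$R_i\le\frac12\log(1+g_iv_i),\qquad R_i\le\frac12\log\frac{b_i(\rho)}{1+v_j},\qquad i=1,2. \tag{3}$$
*Then $\mathcal C\subseteq\overline{\mathcal C}$. This remains true if both transmitters observe both outputs without noise.*

*Proof:* See Appendix B. ∎

### D. Comments on the Converse Region

The proof combines the side information of Suh and Tse [2] with the entropy-power argument used for broadcast channels with feedback [14].

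The second ingredient is needed for a vanishing gap. Suppose that all SNRs and INRs equal $P$, and let $P\to\infty$. The real-valued form of the bounds in [2] admits $R_1=\frac12\log(1+2P)$ together with $R_2\to\frac12$. In (3), however, $R_1\ge\frac12\log(1+2P)-o(1)$ forces $\rho\to0$, hence $v_2\to0$ and $R_2\to0$.

### E. The Gap Between the Achievable Region and the Converse Region

Let
$$\varepsilon=\sqrt{\frac1{\mathrm{INR}_{12}}+\frac1{\mathrm{INR}_{21}}},\qquad \sigma=\max(\sigma_1,\sigma_2),\qquad \delta=\frac12\log(1+\varepsilon)+2\log(1+\sigma).$$

**Theorem 3.** *If $\varepsilon\le1$ and $\sigma\le1$, then $\underline{\mathcal C}$ and $\overline{\mathcal C}$ approximate $\mathcal C$ to within $\delta$ bits, for all $\mathrm{SNR}_1$ and $\mathrm{SNR}_2$.*

**Corollary 1.** *Under the same conditions, $C^*-4\delta\le C_\Sigma\le C^*+\delta$, where*
$$C^*=\min_{i}\ \frac12\log\left[\Big(\sqrt{\mathrm{SNR}_i}+\sqrt{\mathrm{INR}_{ij}}\Big)^2\Big(1+\frac{\mathrm{SNR}_j}{\mathrm{INR}_{ij}}\Big)\right].$$

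*Proof:* See Appendix C. ∎

The gaps previously proved for the region are one bit per real dimension with perfect feedback [2] and 4.4 bits with noisy feedback [1]. With perfect feedback and both INRs at least 20, 30 or 40 dB, $\delta$ is below 0.096, 0.032 or 0.011 bits, respectively.

For the symmetric channel, write $\mathrm{INR}=\mathrm{SNR}^\alpha$ and $\overleftarrow{\mathrm{SNR}}=\mathrm{SNR}^\beta$. Then $\delta$ decays polynomially in SNR whenever $\alpha>0$ and $\beta>\max(1,\alpha)$. This range includes $(\alpha,\beta)=(1.05,1.2)$, where the gap computed in [1] is largest.

For the symmetric rate with perfect feedback, Kramer's code is exactly optimal on one curve in the (SNR, INR) plane [6]. Suh and Tse observed that their own gap vanishes in strong interference but persists in weak interference and near $\mathrm{INR}=\mathrm{SNR}$ [2]. Corollary 1 shows that their sum-rate bound is asymptotically exact in all these regimes, with or without symmetry.

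Theorem 3 also shows that adding cross feedback links improves each rate by at most $\delta$.

### F. Exact Sum Capacity with Noisier Feedback

Let $\Lambda=1+\max(\mathrm{INR}_{12},\mathrm{INR}_{21})$. Ignoring the feedback and treating interference as noise achieves the sum rate
$$C_{\rm TIN}=\sum_{i}\frac12\log\Big(1+\frac{\mathrm{SNR}_i}{1+\mathrm{INR}_{ij}}\Big).$$

**Theorem 4.**

*(a) If $\mathrm{SNR}_i\,\mathrm{INR}_{ji}\ge100\Lambda^4$ and $\sigma_i^2\ge30\Lambda^2$ for $i=1,2$, then $C_\Sigma=C_{\rm TIN}$.*

*(b) If the channel is symmetric and $\sigma^2\le\mathrm{INR}^2-1$, then $C_\Sigma>C_{\rm TIN}$.*

*Proof:* See Appendix D. ∎

### G. Comments on the Exact Sum Capacity

Without feedback, part (a) follows from the noisy-interference theorems of [15], whose genie is reused here. With feedback, the inputs depend on each other and on the noises, so their argument no longer applies. Part (a) allows arbitrarily large $\overleftarrow{\mathrm{SNR}}_i$.

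The question of when noisy feedback helps was studied through outer bounds in [16] and through deterministic approximations in [3], [17]. For $0<\alpha<1/3$, the pre-log of the sum capacity increases only when $\beta>1-\alpha$ [3]. Theorem 4 shows that the true threshold is different. At large SNR, the gain is exactly zero for $\beta<1-2\alpha$ and strictly positive for $\beta>1-2\alpha$.

Thresholds of this kind are known for Gaussian broadcast channels [18]. In the Gaussian multiple-access channel there is none, since any noisy feedback helps [19].

## IV. Conclusions

The capacity region of the G-IC-NOF has been determined up to $O(\varepsilon+\sigma)$ bits, uniformly in the direct gains. With perfect feedback, no constant remains unknown as the two INRs grow. The sum capacity has also been found exactly on an open set of channels with noisy feedback. The exact region at finite parameters remains open, as does the high-SNR constant when the feedback noise is comparable to the receiver noise.

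## Appendix A: Proof of Theorem 1

### 1) A coding lemma

Fix $p_i\in(0,P_i]$, $q_i>0$ and real numbers $d_i,f_i$. For $k\in\mathbb Z$, let $U_k,A_{i,k},Q_{i,k},Z_{i,k},N_{i,k}$ be mutually independent Gaussian variables with variances $1,p_i,q_i,1,\sigma_i^2$. Define
$$X_{i,k}=\sqrt{P_i-p_i}\,U_k+A_{i,k},\qquad G_{i,k}=A_{j,k}+Z_{i,k}+N_{i,k},$$
$$S_{i,k}=d_iA_{i,k-1}-f_iG_{i,k-1},\qquad V_{i,k}=A_{i,k}+Q_{i,k}-S_{i,k},$$
and define $Y_{i,k}$ by (1). Call this stationary process the *target process*.

Here $G_i$ is the feedback with the contributions of $U$ and $A_i$ removed, $S_i$ is the state of the recursion, and $V_i$ is the overflow. The sequence $(Y_{i,k})_k$ is i.i.d. with variance $b_i(\hat\rho)$. An omitted block index means $k=0$.

For $L\ge1$, put $\Theta_{i,k}=(U_k,V_{1,k},V_{2,k},A_{i,k})$ and
$$T_j=\big((A_{j,k},G_{j,k})_{-L\le k\le0},\,(V_{i,k})_{-L\le k<0}\big),\qquad O_i=\big((Y_{i,k})_{|k|\le L},\,(\Theta_{i,k})_{1\le k\le L}\big).$$

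**Lemma 1.** *The pair $(R_1,R_2)$ is achievable if, for some $r_i\in[0,R_i]$ and both $i$,*
$$r_i<h(V_i|S_i)-h(V_i|T_j), \tag{4}$$
$$R_i-r_i<h(A_i|V_i,S_i)-h(A_i|U,V_1,V_2,O_i), \tag{5}$$
$$R_i+r_j<h(U)+h(V_j|S_j)+h(V_i,A_i|S_i)-h(\Theta_i|O_i). \tag{6}$$
*If $R_i=0$, conditions (5) and (6) are not needed for that $i$.*

*Proof.* Fix a small $\eta>0$ and use $K+L$ blocks of length $n$.

*Codebooks.* In each block, user $i$ has two indices:

- a public index $\ell_i$, consisting of a message of rate $r_i$ and a selection index of rate $I(V_i;S_i)+\eta$;
- a private index $\lambda_i$, consisting of a message of rate $R_i-r_i$ and a selection index of rate $I(A_i;S_i|V_i)+\eta$.

Let $c$ denote the pair of public indices of the preceding block. It is fixed in block 1.

Independently for each block and each $c$, draw $\mathbf U(c)$ and the words $\mathbf V_i(c,\ell_i)$ independently from $P_U^n$ and $P_{V_i}^n$. Draw the words $\mathbf A_i(c,\ell_i,\lambda_i)$ independently from $P^n_{A_i|V_i}$ given $\mathbf V_i(c,\ell_i)$. The code also contains $n$ independent copies of the target process for $-L\le k\le0$. These are known to all terminals and serve as a past that is never transmitted.

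*Encoding.* Transmitter $i$ knows $c$ and computes $\mathbf S_i$ from the preceding block. It chooses the selection part of $\ell_i$ with probability proportional to $dP^n_{V_i|S_i}/dP^n_{V_i}$, evaluated at the candidate word. It then chooses the selection part of $\lambda_i$ with probability proportional to $dP^n_{A_i|V_i,S_i}/dP^n_{A_i|V_i}$. It sends $\sqrt{P_i-p_i}\,\mathbf U+\mathbf A_i$.

*Decoding.* At the end of each block, transmitter $j$ decodes $\ell_i$ from the sequences corresponding to $T_j$.

After the last block, the transmitters take turns using point-to-point codes. Transmitter $i$ sends receiver $i$ the indices $(c,\ell_1,\ell_2,\lambda_i)$ of the last $L$ blocks. This takes a number of extra blocks that does not depend on $K$.

Receiver $i$ then processes blocks $K,K-1,\dots,1$. In each block it already knows $(\ell_1,\ell_2)$ and the sequences corresponding to $O_i$, and it decodes $(c,\lambda_i)$.

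*Law of the selected words.* It suffices to bound the probability of a first error, so assume that every step is supplied with the correct results of earlier steps.

Consider one selection. There are $M=2^{n(I+\eta)}$ conditionally i.i.d. candidates, where $I$ is the relevant mutual information. Their likelihood ratios $\Xi_1,\dots,\Xi_M$ have conditional mean one.

Compare this with a *planted* selection. There the index is uniform, the selected word is drawn from the conditional law in the numerator of the ratio, and the other words are drawn as before. Relative to the original law of the list, the two experiments give index $m$ the densities $\Xi_m/\sum_l\Xi_l$ and $\Xi_m/M$. Their $L^1$ distance is therefore
$$\mathbb E\Big|1-\frac1M\sum_m\Xi_m\Big|\le2\Pr\nolimits_{\rm planted}\big[\Xi_{\rm selected}>2^{n(I+\eta/2)}\big]+2^{-n\eta/4}.$$
The inequality follows by truncating the ratios at $2^{n(I+\eta/2)}$ and bounding the variance of the truncated average. If all earlier selections are planted, the right side vanishes by the law of large numbers.

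Replace the finitely many selections in chronological order. This changes the probability of any event by $o(1)$. In the fully planted experiment, the selected sequences and channel outputs are exactly $n$ independent copies of the target process. Given these sequences and the indices, the unselected words are distributed as in the code construction.

*Error probability.* Let $P$ be the single-letter law of a correct candidate and the decoder's data. Let $\tilde P$ be the corresponding law for a wrong candidate, and let $D=D(P\|\tilde P)$. Accept a candidate if $\log(dP^n/d\tilde P^n)\ge n(D-\eta)$. The correct candidate passes with probability tending to one. By Markov's inequality, a wrong one passes with probability at most $2^{-n(D-\eta)}$.

There are three kinds of wrong candidate. The transmitter applies the first test, and the receiver applies the other two.

1. *Wrong $\ell_i$.* The word is independent of $T_j$, so $D=I(V_i;T_j)$. These candidates have rate $r_i+I(V_i;S_i)+\eta$.
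2. *Correct $c$, wrong $\lambda_i$.* The word depends on the data only through $V_i$, so $D=h(A_i|V_i)-h(A_i|U,V_1,V_2,O_i)$. The rate is $R_i-r_i+I(A_i;S_i|V_i)+\eta$.
3. *Wrong $c$.* Now $U$, $V_j$, $(V_i,A_i)$ and $O_i$ are independent, so $D=h(U)+h(V_j)+h(V_i,A_i)-h(\Theta_i|O_i)$. The rate is $R_i+r_j+I(V_j;S_j)+I(V_i,A_i;S_i)+3\eta$.

For small $\eta$, the three union bounds vanish by (4), (5) and (6), respectively.

Finally, append one idle block and silence any transmitter that is about to exceed its total energy budget. By the law of large numbers, this has vanishing probability. The power constraint now holds surely, so the codebooks and the encoders' randomness can be fixed. Let $n\to\infty$ and then $K\to\infty$. ∎

### 2) Choice of parameters

By continuity, assume that $p_i,w_i,\sigma_i>0$. A transmitter with perfect feedback can add arbitrarily weak noise to it.

Take $r_1=r_2=0$. For each user, with the index $i$ suppressed, set
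$$\mu=\frac p{1+p},\qquad \kappa=1+\sigma+\sigma^2,\qquad a=\sqrt{1+w+\gamma^2\mu w/\kappa},$$
$$d=\frac{1+w}a,\qquad f=\frac{\gamma\mu w}{\kappa a},\qquad q=\sigma f^2.$$
Then $a>1$, $d+\gamma f=a$, and $\kappa f^2=\mu w(a^2-1-w)/a^2\le p$. Comparing the constant terms and the coefficients of $\operatorname{Re}z$ gives
$$\mu|1-dz|^2+\kappa f^2=\mu(1+w)\,|1-z/a|^2,\qquad |z|=1. \tag{7}$$

*Prediction of the overflow.* Let $B_k$ be either $A_{i,k}+Z_{j,k}$ or $G_{j,k}$. The errors $\xi_k=A_{i,k}-\mathbb E[A_{i,k}|B_k]$ are i.i.d. with some variance $\nu\ge\mu_i$. From $V_{i,k},B_k,B_{k-1}$ and $A_{j,k-1}$ one can compute
$$\xi_k-d_i\xi_{k-1}+\big[Q_{i,k}+f_i(Z_{i,k-1}+N_{i,k-1})\big].$$
The bracketed sequence is white, has variance $\kappa_if_i^2$, and is independent of $(\xi_k)$. By (7), the spectrum of the whole sequence is at most $\nu(1+w_i)|1-z/a_i|^2$.

The mean of $\log|1-z/a_i|$ over the unit circle is zero. The Kolmogorov–Szegő formula thus gives
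$$h\big(V_i\,\big|\,(A_{j,k},B_k)_{-L\le k\le0},(V_{i,k})_{-L\le k<0}\big)\le\mathsf h\big(\nu(1+w_i)\big)+o(1) \tag{8}$$
as $L\to\infty$.

*Condition (4).* For $B=G_j$, one has $\nu=p_i(1+\sigma_j^2)/(p_i+1+\sigma_j^2)$. Hence (2) gives $\nu(1+w_i)\le p_i$. Since $h(V_i|S_i)=\mathsf h(p_i+q_i)$, condition (4) holds for large $L$.

*Condition (5).* The variable $Y_i'=\gamma_iA_i+A_j+Z_i$ is a function of $(Y_i,U)$, and
$$a_iA_{i,0}=A_{i,1}-V_{i,1}+f_iY'_{i,0}+(Q_{i,1}+f_iN_{i,0}).$$
The last term has variance $q_i(1+\sigma_i)$. The other terms on the right are determined by $(U,O_i)$. Also, $h(A_i|V_i,S_i)=\mathsf h\big(p_iq_i/(p_i+q_i)\big)$. The right side of (5) is therefore at least
$$\frac12\log\frac{a_i^2}{(1+\sigma_i)(1+q_i/p_i)}\ge\varphi_i.$$
This uses $\kappa_ia_i^2\ge1+w_i+\gamma_i^2\mu_iw_i$ and $\kappa_i(1+q_i/p_i)\le\kappa_i+\sigma_i=(1+\sigma_i)^2$.

*Condition (6).* Expand $h(\Theta_i^L|Y_i^L)$ by the chain rule, backward in time. By stationarity, and because conditioning reduces entropy, each term is at least $h(\Theta_i|O_i)$. Hence
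$$h(\Theta_i|O_i)\le\frac1Lh(\Theta_i^L,Y_i^L)-\mathsf h\big(b_i(\hat\rho)\big).$$

Now expand $h(\Theta_i^L,Y_i^L)$ forward in time, taking the variables of each block in the order $U,A_i,Y_i,V_i,V_j$.

- The first three contribute at most $h(U)+\mathsf h(p_i)+\mathsf h(1+p_j)$. Together they reveal $A_{j,k}+Z_{i,k}$.
- For $k\ge2$, $V_{i,k}$ is then known up to $Q_{i,k}+f_iN_{i,k-1}$. It contributes at most $\mathsf h(q_i(1+\sigma_i))$.
- By (8), with the users exchanged and $\nu=\mu_j$, the contribution of $V_{j,k}$ is at most $\mathsf h(\mu_j(1+w_j))+o(1)$ as $k\to\infty$.

Since $h(V_i,A_i|S_i)=\mathsf h(p_i)+\mathsf h(q_i)$, the right side of (6) is at least
$$\frac12\log\frac{b_i(\hat\rho)\,(p_j+q_j)}{(1+\sigma_i)(1+p_j)\,\mu_j\,(1+w_j)}-o(1)\ge\psi_i-o(1).$$
Letting $L\to\infty$ proves Theorem 1. ∎

## Appendix B: Proof of Theorem 2

Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Variables without a time index are taken at time $\tau$. Put
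$$K_i=(\tau,W_j,N_j^n,Y_1^{\tau-1},Y_2^{\tau-1}).$$
This determines $X_j$, also when both outputs are fed back.

Let $\rho_0=\mathbb E[X_1X_2]/\sqrt{P_1P_2}$ and $\rho=|\rho_0|$. Define $v_i\ge0$ by $h(X_i+Z_j|K_i)=\mathsf h(1+v_i)$. The maximum-entropy bound gives
$$v_i\le\mathbb E\big(X_i-\rho_0\sqrt{P_i/P_j}\,X_j\big)^2\le(1-\rho^2)P_i.$$

By Fano's inequality,
$$R_j-o(1)\le\tfrac1nI(W_j,N_j^n;Y_j^n)\le h(Y_j)-h(Y_j|K_i)\le\frac12\log\frac{b_j(\rho)}{1+v_i}.$$
Likewise,
$$R_i-o(1)\le\tfrac1nI(W_i;Y_1^n,Y_2^n|W_j,N_j^n)\le I(X_i;Y_1,Y_2|K_i)=h(X_i+\tilde Z|K_i)-\mathsf h(1/g_i).$$
Here $X_i+\tilde Z$ is the sufficient statistic for $X_i$, and $\tilde Z=(\gamma_iZ_i+Z_j)/g_i$ has variance $1/g_i$.

The noise $Z_j$ is $\tilde Z$ plus independent Gaussian noise of variance $1-1/g_i$. The conditional entropy power inequality [20] therefore gives
$$2\pi e(1+v_i)\ge2^{2h(X_i+\tilde Z|K_i)}+2\pi e(1-1/g_i).$$
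Hence $R_i-o(1)\le\frac12\log(1+g_iv_i)$. The parameters $(\rho,v_1,v_2)$ lie in a compact set, so a convergent subsequence yields (3). ∎

## Appendix C: Proofs of Theorem 3 and Corollary 1

Both proofs use the following estimate. Suppose that
$$p_i\ge\max(v_i,\varepsilon P_i),\qquad w_i=\frac{v_i}{1+\sigma^2},\qquad \hat\rho\ge(1-\varepsilon)\rho, \tag{9}$$
where $p_i\le P_i$, $v_i\ge0$ and $\rho\in[0,1]$. Then (2) holds.

Since $1/p_i\le1/(\varepsilon P_i)\le\varepsilon$,
$$1+w_i+\gamma_i^2w_i\frac{p_i}{1+p_i}\ge\frac{1+g_iv_i}{(1+\varepsilon)(1+\sigma^2)}.$$
The term of $b_i(\rho)$ that contains $\rho$ is at most half of $b_i(\rho)$, so
$$b_i(\hat\rho)\ge(1-\varepsilon/2)\,b_i(\rho)\ge\frac{b_i(\rho)}{1+\varepsilon}.$$
Together with $\sigma^2\le\sigma$ and $w_j\le v_j$, these give
$$\varphi_i\ge\frac12\log(1+g_iv_i)-\delta,\qquad \psi_i\ge\frac12\log\frac{b_i(\rho)}{1+v_j}-\delta. \tag{10}$$

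*Proof of Theorem 3.* Take a point of $\overline{\mathcal C}$ with parameters $(\rho,v_1,v_2)$. Decrease each $v_i$ until $R_i=\frac12\log(1+g_iv_i)$, which preserves (3). By (3) and the Cauchy–Schwarz inequality,
$$1+g_1v_1v_2\le(1+g_1v_1)(1+v_2)\le b_1(1)\le1+g_1(P_1+P_2).$$
Thus $(v_1/P_1)(v_2/P_2)\le\varepsilon^2$, and one of the two factors is at most $\varepsilon$.

Choose $p_i=\max(v_i,\varepsilon P_i)$. Since $1-v_i/P_i\ge\rho^2$,
$$\hat\rho^2\ge(1-\varepsilon)\min(\rho^2,1-\varepsilon)\ge(1-\varepsilon)^2\rho^2.$$
So (9) holds, and (10) proves the theorem. ∎

*Proof of Corollary 1.* Let $\Omega=\min_i\,(b_i(1)-1)/g_i$, so that $C^*=\frac12\log(g_1g_2\Omega)$.

By (3), $R_1+R_2\le\frac12\log(b_i(1)g_j)$ for both $i$. Moreover $b_i(1)-1\ge P_j\ge1/\varepsilon$. Hence $C_\Sigma\le C^*+\delta$.

For the lower bound, assume $P_1\le P_2$. Then $P_1\le\Omega\le P_1+P_2=\varepsilon^2P_1P_2$. Put $v_1=\varepsilon P_1$ and $v_2=\Omega/v_1$, so that $1/\varepsilon\le v_i\le\varepsilon P_i$.

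With $p_i=\varepsilon P_i$, condition (9) holds for $\rho=1$. Using $b_i(1)\ge g_iv_1v_2$ and $1+v_j\le(1+\varepsilon)v_j$ in (10) gives
$$\min(\varphi_i,\psi_i)\ge\tfrac12\log(g_iv_i)-2\delta.$$
Summing over $i$ completes the proof. ∎

## Appendix D: Proof of Theorem 4

Logarithms are natural here, and the symbols introduced in parts 1) and 2) are local to them.

For a random vector $\Xi$ with a specified *nominal variance* $v$, let $\mathbb D(\Xi|C)$ be the relative entropy of its conditional law from the i.i.d. $\mathcal N(0,v)$ law, averaged over $C$. If $\Xi\in\mathbb R^n$ and $\mathbb E\|\Xi\|^2=nv$, then $\mathbb D(\Xi|C)=n\mathsf h(v)-h(\Xi|C)$.

### 1) A Gaussian inequality

In this part all nominal variances are 1. Two classical results are used.

*Talagrand's inequality* [21]. The quadratic Wasserstein distance $\mathcal W(\Xi)$ from the law of $\Xi$ to the standard Gaussian law satisfies $\mathcal W(\Xi)^2\le2\mathbb D(\Xi)$.

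*Nelson's inequality* [22]. Let $P^*$ be the law of two standard Gaussian vectors $(T,H)$ with coordinatewise correlation $\varrho$. If $p,q>1$ and $(p-1)(q-1)\ge\varrho^2$, then $\mathbb E^*[u(T)v(H)]\le\|u\|_p\|v\|_q$.

For an arbitrary law of $(T,H)$, take $u^p$ and $v^q$ to be its marginal densities relative to $P^*$. The variational formula for relative entropy then gives
$$\mathbb D(T)\le p\big[D(P_{T|H}\|P^*_{T|H}|P_H)+(1-1/q)\,\mathbb D(H)\big]. \tag{11}$$
In particular, if $P_{T|H}=P^*_{T|H}$, letting $q\downarrow1$ with $p=1+\varrho^2/(q-1)$ gives
$$\mathbb D(T)\le\varrho^2\,\mathbb D(H). \tag{12}$$

**Lemma 2.** *Let $r>0$ with $r^2\le1/14$, and let $\bar r=\sqrt{1-r^2}$. Let $G,\Gamma$ be square-integrable random vectors, and put $T=rG+\bar r\Gamma$ and $N=\bar rG-r\Gamma$. Then, for any $C$,*
$$\mathbb D(T|C)\le\mathbb D(N|C)+(1+8r^2)\,\mathbb D(\Gamma|G,C).$$

*Proof.* It suffices to treat constant $C$. Write $J=\mathbb D(N)$ and $\Delta=\mathbb D(\Gamma|G)$, both assumed finite.

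Apply Talagrand's inequality conditionally on $G$. This gives a standard Gaussian $\Gamma^\circ$, independent of $G$, with $\mathbb E\|\Gamma-\Gamma^\circ\|^2\le2\Delta$. The two vectors $\bar rG\pm r\Gamma^\circ$ have the same law. By the triangle inequality,
$$\mathcal W(\bar rG+r\Gamma)\le\mathcal W(N)+2r\sqrt{2\Delta}\le\sqrt{2J}+2r\sqrt{2\Delta}.$$

Let $\Gamma'$ be an independent standard Gaussian vector, and put
$$H=\frac{\bar rG+r\Gamma+\sqrt{1-2r^2}\,\Gamma'}{\sqrt2\,\bar r}.$$
Gaussian laws with means $x,y$ and covariance $vI$ have relative entropy $\|x-y\|^2/(2v)$. Convexity of relative entropy therefore gives
$$\mathbb D(H)\le\frac{\mathcal W(\bar rG+r\Gamma)^2}{2(1-2r^2)}\le\frac{2(J+4r^2\Delta)}{1-2r^2}.$$

Let $P^*$ be the law under which $G,\Gamma,\Gamma'$ are independent standard Gaussian vectors. Under $P^*$, the pairs $(T,H)$, $(H,G)$ and $(T,G)$ have correlations $\sqrt2r$, $1/\sqrt2$ and $r$. Thus $T-H-G$ is a Markov chain under $P^*$, and
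$$D(P_{T|H}\|P^*_{T|H}|P_H)\le D(P_{T|H,G}\|P^*_{T|H,G}|P_{H,G})\le D(P_{T,H|G}\|P^*_{T,H|G}|P_G)=\Delta.$$

Use (11) with $p=1+4r^2$ and $q=3/2$:
$$\mathbb D(T)\le(1+4r^2)\Delta+\frac{2(1+4r^2)}{3(1-2r^2)}\,(J+4r^2\Delta).$$
The fraction is at most 1 when $r^2\le1/14$. ∎

### 2) Proof of part (a)

Only the converse is needed. After appending one channel use with deterministic inputs, assume that $\sum_t\mathbb EX_{i,t}^2=nP_i$.

*Step 1: the genie.* The hypothesis gives $\gamma_iP_i\ge10\Lambda^2$. Hence $\theta_i=(1+P_j)/\gamma_i\le1/10$.

At each time, realize the receiver noises as
$$Z_i=E_j+2\theta_iE_i+Z_i'.$$
Here $E_1$, $E_2$ and the pair $(Z'_1,Z'_2)$ are independent and Gaussian, with
$$\operatorname{Var}E_i=\tfrac12,\qquad \operatorname{Var}Z_i'=\tfrac12-2\theta_i^2\ge0.48,\qquad \operatorname{Cov}(Z_1',Z_2')=-(\theta_1+\theta_2).$$
This covariance is positive definite, and it makes $Z_1,Z_2$ independent with unit variance.

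Put
$$S_i=X_i+E_i,\qquad T_i=S_j+Z_i',\qquad G_i=T_i+N_i.$$
Their nominal variances are $s_i=P_i+\frac12$, $\tau_i=1+P_j-2\theta_i^2$ and $\tau_i+\sigma_i^2$, which equal their average powers. The nominal variance of $N_i$ is $\sigma_i^2$. Note that $s_i,\tau_i\le\Lambda$.

Since
$$Y_i=(\gamma_i-2\theta_i)X_i+2\theta_iS_i+T_i, \tag{13}$$
induction shows that $X_{i,t}$ is a function of $(W_i,S_i^{t-1},G_i^{t-1})$.

Let $M_i=(W_i,N_i^n)$, $\Pi_{i,t}=(S_i^t,T_i^t)$ and $\Pi_t=(\Pi_{1,t},\Pi_{2,t})$. With $\phi$ the density of $E_i$, the joint density of $(M_1,M_2,\Pi_t)$ is the density of $(Z_1'^t,Z_2'^t)$ times
$$\prod_i\Big[p(m_i)\prod_{u\le t}\phi\big(s_{i,u}-x_{i,u}(m_i,\pi_{i,u-1})\big)\Big].$$
Hence $M_1$ and $M_2$ are independent given $\Pi_t$, and the conditional law of $M_i$ depends only on $\Pi_{i,t}$.

Define
$$D_i=\sum_t\mathbb D(S_{i,t}|\Pi_{t-1})=\sum_t\mathbb D(S_{i,t}|\Pi_{i,t-1}),\qquad \Delta_i=\sum_t\mathbb D(T_{i,t}|\Pi_{i,t-1}).$$
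Given $\Pi_{t-1}$, the variable $T_{i,t}$ is $S_{j,t}$ plus independent Gaussian noise. Convexity and (12) give
$$\Delta_i\le\frac{s_j}{\tau_i}D_j\le\Big(1-\frac{0.48}\Lambda\Big)D_j. \tag{14}$$
The factorization also shows that $T_{i,t}$ is independent of $M_i$ given $\Pi_{i,t-1}$. By the chain rule and (13),
$$h(S_i^n,Y_i^n|M_i)=h(S_i^n,T_i^n|M_i)=n\mathsf h(\tfrac12)+n\mathsf h(\tau_i)-\Delta_i. \tag{15}$$

*Step 2: input correlation.* Let $m_{i,t}=\mathbb E[X_{i,t}|\Pi_{t-1}]=\mathbb E[S_{i,t}|\Pi_{t-1}]$. A law with mean $m$ has relative entropy at least $m^2/(2s_i)$ from $\mathcal N(0,s_i)$. Thus $\sum_t\mathbb Em_{i,t}^2\le2s_iD_i$. By conditional independence,
$$\chi:=\sum_t\mathbb E[X_{1,t}X_{2,t}]=\sum_t\mathbb E[m_{1,t}m_{2,t}]\le\Lambda(D_1+D_2).$$

Put
$$c_i=\frac{b_i(0)}{\gamma_is_i},\qquad \nu_i=\frac{b_i(0)\,\tau_i}{2s_i(1+P_j)}.$$
Direct calculation gives $\gamma_i-c_i=\gamma_i\nu_i/b_i(0)$. The average power of $Y_i-c_iS_i$ is $\nu_i+2(\gamma_i-c_i)\chi/n$. Since $\gamma_i/b_i(0)\le1/(\gamma_iP_i)\le1/(10\Lambda^2)$,
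$$h(Y_i^n|S_i^n)\le n\mathsf h(\nu_i)+\frac{\gamma_i\chi}{b_i(0)}\le n\mathsf h(\nu_i)+\frac{D_1+D_2}{10\Lambda}. \tag{16}$$

*Step 3: the rate bound.* Let $C_i=(W_i,S_i^n)$, so that $I(N_i^n;S_i^n|W_i)=\mathbb D(N_i^n|C_i)$. Fano's inequality gives
$$nR_i-o(n)\le I(W_i;S_i^n,Y_i^n)\le I(M_i;S_i^n,Y_i^n)-\mathbb D(N_i^n|C_i). \tag{17}$$
The chain rule gives $h(S_i^n,T_i^n)\le n\mathsf h(s_i)+n\mathsf h(\tau_i)-D_i-\Delta_i$. Subtracting $h(T_i^n|S_i^n)\ge h(T_i^n|C_i)$ yields
$$h(S_i^n)\le n\mathsf h(s_i)-D_i-\Delta_i+\mathbb D(T_i^n|C_i). \tag{18}$$
Insert (15), (16) and (18) into (17), and use $2s_i\nu_i/\tau_i=b_i(0)/(1+P_j)$:
$$nR_i-o(n)\le\frac n2\log\frac{b_i(0)}{1+P_j}+\frac{D_1+D_2}{10\Lambda}-D_i+\mathbb D(T_i^n|C_i)-\mathbb D(N_i^n|C_i). \tag{19}$$

*Step 4: the cost of forwarding feedback noise.* By (15),
$$h(S_i^n,T_i^n,G_i^n|W_i)=n\big[\mathsf h(\tfrac12)+\mathsf h(\tau_i)+\mathsf h(\sigma_i^2)\big]-\Delta_i.$$
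Since $(W_i,S_i^{t-1},G_i^{t-1})$ determines $X_{i,t}$,
$$h(S_i^n,G_i^n|W_i)\le n\big[\mathsf h(\tfrac12)+\mathsf h(\tau_i+\sigma_i^2)\big].$$
Subtracting,
$$h(T_i^n|G_i^n,C_i)\ge n\mathsf h\Big(\frac{\tau_i\sigma_i^2}{\tau_i+\sigma_i^2}\Big)-\Delta_i. \tag{20}$$

Let $T,N,G$ be $T_i^n,N_i^n,G_i^n$ scaled to nominal variance 1. Put $r^2=\tau_i/(\tau_i+\sigma_i^2)\le1/(30\Lambda)$ and $\Gamma=\bar rT-rN$. These vectors are related as in Lemma 2, and $\mathbb E\|\Gamma\|^2=n$. Inequality (20) says that $\mathbb D(\Gamma|G,C_i)\le\Delta_i$. Lemma 2 and (14) now give
$$\mathbb D(T_i^n|C_i)-\mathbb D(N_i^n|C_i)\le\Big(1+\frac{0.27}\Lambda\Big)\Delta_i\le\Big(1-\frac{0.21}\Lambda\Big)D_j.$$

Summing (19) over $i$,
$$n(R_1+R_2)-o(n)\le nC_{\rm TIN}+\frac{0.2-0.21}{\Lambda}(D_1+D_2)\le nC_{\rm TIN}.\qquad∎$$

### 3) Proof of part (b)

Write $P=\mathrm{INR}$ and $S=\mathrm{SNR}$. The hypothesis implies $P\ge1$.

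Apply Lemma 1 with $d_i=f_i=0$ and $p_i=P$, which reduces it to a code of the type in [5]. Choose $q_i$ so that $\operatorname{Var}(A_i|V_i)=(1-x)P$, and take $r_i=r$ and $R_i=R$. As $x\downarrow0$, conditions (4)–(6) read
$$2r<\log\frac{1+\sigma^2+P}{1+\sigma^2+(1-x)P}=\frac{Px}{1+\sigma^2+P}+O(x^2),$$
$$2(R-r)<\log\frac{1+(1-x)(S+P)}{1+(1-x)P}=C_{\rm TIN}-\Big(\frac1{1+P}-\frac1{1+S+P}\Big)x+O(x^2),$$
$$2(R+r)<\log\frac{1+S+P}{1+(1-x)P}=C_{\rm TIN}+\frac{Px}{1+P}+O(x^2).$$

Take $2r=\lambda x$, where
$$\frac1{1+P}-\frac1{1+S+P}<\lambda<\frac1{1+P}.$$
For small $x$, the first condition holds because $\sigma^2\le P^2-1$. The other two then allow $2R>C_{\rm TIN}$. ∎
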